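# Classification of Consistent Modular Invariants in Superstring on Singular Calabi-Yau $n$-folds of Gepner Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the consistent toroidal partition functions of the type II superstring on $\mathbf R^{d-1,1}\times X_n$ ($2n+d=10$), when the singular Calabi-Yau $n$-fold is described by $\mathcal N=2$ Liouville theory and any number of minimal models at arbitrary levels. Consistency means that the invariant belongs to a conformal theory with an associative operator product. No factorization is assumed. Every solution is obtained from a product of explicitly listed clusters by at most two simple current extensions. Besides the $A$-$D$-$E$ clusters, the list contains clusters labeled by graphs (levels 3, 8, 28), by self-dual ternary codes (level 4) and by free fermions (levels 2, 6, 10). Every arrangement of clusters occurs in a supersymmetric vacuum. For one minimal model, the solutions of Eguchi and Sugawara are complete, and exactly one per Dynkin diagram admits the Liouville potential.

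## 1 Introduction

Near an isolated singularity of a Calabi-Yau manifold, the type II string develops a throat along which the coupling grows. Ooguri and Vafa [1] described the throat by a non-compact coset. Giveon, Kutasov and Pelc [2] described it by the non-critical superstring of [3], in which $X_n$ is replaced by $\mathcal N=2$ Liouville theory and a Landau-Ginzburg model. Which world-sheet theories of this kind exist is a question about modular invariants.

Eguchi and Sugawara [4] addressed this question for one minimal model. They found the conformal blocks for $d=6,4,2$ and constructed invariants by multiplying an $A$-$D$-$E$ invariant [5] with an invariant of a theta system [6]. The conifold had been treated by Mizoguchi [7]. Yamaguchi [8] extended the construction to several minimal models, with one $A$-$D$-$E$ label for each, and remarked that other solutions may exist. Some of these product models were compared with the $D_4,E_6,E_8$ theories in [9], and the vanishing of the partition functions was proved in [10]. These works construct solutions but do not decide whether there are others.

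With $R$ minimal models, the underlying problem concerns $SU(2)^R$ times a number of $U(1)$ factors. Gannon classified the modular invariants for $R=1$ [11] (see also [12]). Without $U(1)$ factors, he classified them for $R=2$, and for any $R$ when $\gcd(k_i+2,k_j+2)\le3$ for all $i\neq j$ [13]. Simple current invariants are known in general [14], and exceptional two-factor invariants have been used in compact Gepner models [15]. To our knowledge there is no classification for arbitrary $R$ and arbitrary levels.

The purpose of this paper is to give one, for the invariants that belong to actual conformal theories. We find that the $SU(2)$ factors group into clusters of six types, and that all remaining couplings are simple currents (Theorem 1). This determines the supersymmetric vacua for every $R$ and produces vacua outside the constructions of [4, 8] (Theorem 2). For $R=1$ we recover and count the solutions of [4] (Theorem 3). That last statement could also be extracted from [11]; the main new result is the one for general $R$.

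We build on the description by Davydov, Nikshych and Ostrik of algebras in a product of two categories [16]. The additional ingredient is a lemma which reduces many factors to pairs. It is modeled on the familiar fact that a subdirect product of non-abelian simple groups is a product of diagonals. Products of Fibonacci categories were studied earlier in [17], and our treatment of free fermions follows the theory of framed algebras [18].

## 2 Non-critical Superstring as a Rational Conformal Theory

Consider the background
$$\mathbf R^{d-1,1}\times(\mathbf R_\phi\times S^1)\times M_{N_1}\times\cdots\times M_{N_R},\qquad Q^2=n-1-\sum_i\frac{k_i}{N_i}>0,\tag{2.1}$$
where $M_{N_i}$ is the minimal model of level $k_i=N_i-2\ge1$ and $Q$ is the background charge. As in [4, 8], we study the continuous part of the spectrum. Its partition function is $(\tau_2^{1/2}|\eta|^2)^{-(d-1)}Z_{GSO}$, and the first factor is modular invariant.

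The $d$ free fermions of the light-cone gauge form $SO(d)_1$. We use the standard bosonic string map [19], which replaces the characters $(\mathsf v,\mathsf o,-\mathsf c,-\mathsf s)$ of $SO(d)_1$ by the characters $(\mathsf o,\mathsf v,\mathsf s,\mathsf c)$ of $SO(d+8)_1$. It preserves the $S$-matrix and changes $T$ by an overall phase.

A left-moving sector then has labels $x=(\lambda;l_i,m_i,s_i;p)$. Here $\lambda$ is a class of $SO(d+8)$, $0\le l_i\le k_i$, $m_i\in\mathbf Z_{2N_i}$, $s_i\in\mathbf Z_4$, and $p$ is the momentum on $S^1$. Its weight modulo 1 is
$$h=h_\lambda+\sum_i\Big(\frac{l_i(l_i+2)-m_i^2}{4N_i}+\frac{s_i^2}8\Big)+\frac{p^2}2 .$$
Field identification, world-sheet supersymmetry and space-time supersymmetry are implemented, respectively, by the simple currents
$$\begin{aligned}\iota_i&:\ (l_i,m_i,s_i)\to(k_i-l_i,\ m_i+N_i,\ s_i+2),\\ \beta_i&:\ (\lambda,s_i)\to(\lambda+\mathsf v,\ s_i+2),\\ \beta_0&:\ (\lambda,m_i,s_i,p)\to(\lambda+\mathsf s,\ m_i+1,\ s_i+1,\ p+Q/2)\quad\text{for all }i .\end{aligned}\tag{2.2}$$
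They are mutually local and have integer weight. For $\beta_0$ the weight is $(d+8)/16+(n-1)/8=1$, and locality with $\beta_0$ is the GSO condition. Let $H$ be the group they generate.

For $\nu=2\,\mathrm{lcm}(2,N_1,\dots,N_R)$, the current $\nu\beta_0$ is a pure momentum $p_0=\nu Q/2$ with $p_0^2$ even. Hence $p\in p_0^{-1}\mathbf Z/p_0\mathbf Z$, and the labels other than the $l_i$ form a finite abelian group. The left-moving sectors are therefore the simple objects of
$$\mathcal T_L=\mathcal C_{k_1}\boxtimes\cdots\boxtimes\mathcal C_{k_R}\boxtimes\mathcal P_L .$$
Here $\mathcal C_k$ is the modular category of $SU(2)_k$, and $\mathcal P_L$ is *pointed*, meaning that it consists of simple currents. The conformal blocks are the sectors of the extension of $\mathcal T_L$ by $H$.

A full conformal theory with a unique vacuum, satisfying the sewing constraints on the sphere and the torus, is a *Lagrangian algebra* in the product of the left and right categories [20]. Appendix A recalls this notion and the facts (A1)–(A6) used below. We define a **supersymmetric vacuum** to be a Lagrangian algebra
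$$\mathcal A=\bigoplus n_{x\bar x}\ x\boxtimes\bar x\quad\text{in }\ \mathcal T_L\boxtimes\mathcal T_L^{\rm rev}$$
that contains $H\times\bar H$. Its partition function is
$$Z_{GSO}=4^{-R}\sum n_{x\bar x}\,\mathcal F_x\,\overline{\mathcal F_{\bar x}},\tag{2.3}$$
where $\mathcal F_x$ is the product of the superstring characters, and $4^{-R}$ accounts for field identification. This function will turn out to vanish, so what we classify are the multiplicities $n_{x\bar x}$.

The Liouville potential carries momenta $p=\bar p=\pm1/Q$. It belongs to the theory if $\mathcal A$ contains $j\bar j$, where $j$ is the simple current with $\lambda=\mathsf v$, $p=1/Q$ and all other labels zero. The current $j$ is local with respect to $H$.

## 3 Toroidal Partition Functions

We solve a more general problem. Let
$$\mathcal T=\boxtimes_a\,\mathcal C_{k_a}^{\epsilon_a}\boxtimes\mathcal P,\tag{3.1}$$
where $\epsilon_a=+$ for a left-moving factor, $\epsilon_a=-$ for a right-moving one, and $\mathcal P$ is any pointed modular category. The left and right levels need not agree. Fix a Lagrangian algebra $\mathcal A$ in $\mathcal T$.

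We record the multiplicities of $\mathcal A$ in a formal sum of characters $Z$. The characters of a right-moving factor are understood to be conjugated. We write $\hat x=x\otimes\mathcal A$ for the induced module, $x\subset y$ when $x$ is a constituent of $y$, and $J$ for the simple current $l=k$.

### 3.1 Reduction to pairs of factors

Let $\mathcal Y^{\rm ad}$ be the subcategory of $\mathcal Y$ generated by the constituents of $u\otimes u^*$, for simple $u$. It is pointed if $\mathcal Y$ is pointed or has Ising fusion rules.

**Lemma.** *Let $\mathcal A$ be Lagrangian in a product $\mathcal X\boxtimes\mathcal Y_1\boxtimes\cdots\boxtimes\mathcal Y_r$ of modular categories, with $\mathcal A\cap\mathcal X=1$. Let $w\neq1$ be a self-dual simple object of $\mathcal X$ with $w\subset w\otimes w$. Then there are a simple $z\ne1$ in $w\otimes w$, an index $i$ and a simple $y\in\mathcal Y_i^{\rm ad}$ such that*
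$$\hat z\subset\hat y\otimes\hat y^* .$$
*In particular $y$ is not a simple current, so $\mathcal Y_i$ is neither pointed nor Ising.*

*Proof.* Since $\mathcal A\cap\mathcal X=1$, distinct simple objects of $\mathcal X$ induce distinct simple modules. By (A2), $\hat w\subset\hat u$ for some simple $u=u_1\boxtimes\cdots\boxtimes u_r$. Then $\hat w\subset\hat w\otimes\hat w^*\subset\hat u\otimes\hat u^*$. Replacing $u$ by a constituent of $u\otimes u^*$, we may assume that every $u_i$ lies in $\mathcal Y_i^{\rm ad}$.

Among such $u$, choose one with the fewest non-trivial components. Let $y=u_i$ be a non-trivial component and write $u=y\otimes u'$. There are simple modules $U\subset\hat y$ and $V\subset\hat u'$ with $\hat w\subset U\otimes V$. Equivalently, $V\subset U^*\otimes\hat w$.

Suppose that no $z$ as in the statement exists for this $y$. Then
$$\dim\mathrm{End}(U^*\otimes\hat w)=\dim\mathrm{Hom}(U\otimes U^*,\hat w\otimes\hat w)=1 .$$
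So $U^*\otimes\hat w$ is simple and equals $V$. It follows that
$$\hat u'^*\otimes\hat u'\ \supset\ V^*\otimes V=\hat w\otimes U\otimes U^*\otimes\hat w\ \supset\ \hat w\otimes\hat w\ \supset\ \hat w .$$
Thus $\hat w$ is contained in the module induced from a constituent of $u'^*\otimes u'$. This constituent has fewer non-trivial components than $u$, a contradiction. ∎

To apply the lemma, we first extend each factor $\mathcal C_{k_a}$ by its intersection with $\mathcal A$. The possible results are listed in (A3). For odd $k$ we also split $\mathcal C_k=\mathcal C_k^{\rm ev}\boxtimes\langle J\rangle$, where $\mathcal C_k^{\rm ev}$ consists of the even $l$.

Each non-pointed factor now meets $\mathcal A$ trivially. Up to chirality, it is an Ising category (from levels 2 and 10), or $\mathcal C_4$, or one of the following, which we call *large*:

- (a) $\mathcal C_k^{\rm ev}$ with $k\ge3$ odd;
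- (b) $\mathcal C_k$ with $k\ge6$ even;
- (c) the simple current extension $\mathcal D_k$, with $k\geq12$ and $4\mid k$.

The Fibonacci factors that arise at levels 8 and 28 are counted in (a), with $k=3$.

### 3.2 Case of large factors

Let $\mathcal X$ be large, put $N=k+2$, and let $w$ be the object $l=2$. It has dimension $d_w=1+2\cos(2\pi/N)$ and weight $h_w=\pm2/N$. We have $w\subset w\otimes w$, and the only simple current in $w\otimes w$ is $1$. Let $\mathcal X^\circ$ be the subcategory generated by $w$. It is $\mathcal C_k^{\rm ev}$ in case (b), and all of $\mathcal X$ otherwise.

*Every non-pointed subcategory of $\mathcal X$ contains $\mathcal X^\circ$.* Indeed, $2\subset l\otimes l$ for $0<l<k$. This leaves only the two halves $x_\pm$ of the fixed point $l=k/2$ in $\mathcal D_k$, whose dimension is $\delta=1/(2\sin(\pi/N))>2$. A subcategory containing both of them contains $w\subset(x_+\oplus x_-)^{\otimes2}$. Each $x_\pm$ occurs once in this square. A subcategory with simple objects $1,x_+$ or $1,x_-$ would therefore have $\delta^2\le1+\delta$, which is false.

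**Existence of a partner.** The lemma gives another factor $\mathcal Y$ and an object $z\in\mathcal X$, not a simple current, which occurs in $\mathcal A\cap(\mathcal X\boxtimes\mathcal Y)$. By (A2) there is a braiding-reversing embedding $\gamma:\mathcal X^\circ\to\mathcal Y$ with
$$\bigoplus_{x\in\mathcal X^\circ}x^*\boxtimes\gamma(x)\ \subset\ \mathcal A .$$
Since $d_w\notin\{1,\sqrt3,2\}$, the factor $\mathcal Y$ is not $\mathcal C_4$, so it is large. Minimality of $\mathcal X^\circ$ and $\mathcal Y^\circ$ gives $\gamma(\mathcal X^\circ)=\mathcal Y^\circ$.

**Uniqueness of the partner.** Suppose $\hat w\cong\hat y\cong\hat y'$, with $y$ and $y'$ in two different factors other than $\mathcal X$. Then $w\boxtimes y^*$, $w\boxtimes y'^*$ and $y\boxtimes y'^*$ all occur in $\mathcal A$, so they have integer weight. This forces $2h_w=\pm4/N\in\mathbf Z$, which is impossible for $N\ge5$. Hence the large factors are matched in pairs.

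**Partners have the same type and level.** In case (b), $\mathcal X^\circ$ contains a non-trivial simple current. In case (a) it does not, but it contains an object of dimension $2\cos(\pi/N)<2$. In case (c) all non-trivial objects have dimension greater than 2. The number of simple objects of $\mathcal X^\circ$ is $(k+1)/2$, $k/2+1$ and $k/4+2$ in cases (a), (b) and (c), which fixes $k$.

It remains to find $\gamma$. The object $\gamma(w)$ has dimension $d_w$ and weight $-h_w$. There are four possibilities.

**(i) $\gamma(2)=2$, with $k\geq5$ in case (a) or (b).** In case (a) the condition $\gamma(2)=2$ is forced by the dimensions. The chiralities are opposite because $4/N\notin\mathbf Z$. The fusion rules show inductively that $\gamma$ fixes all labels. By (A5), the algebra is then the even part of the diagonal theory.

Its category of sectors has dimension 4. The odd part of the diagonal theory and $\bar J$ are two independent simple currents of order two in it. The sectors therefore form $\mathbf Z_2^2$, with
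$$A_{s,t}=\sum_{l\equiv s\ ({\rm mod}\ 2)}\chi_l\,\bar\chi_{J^tl},\qquad h=\frac{t(2s-k)}4,\qquad s,t\in\{0,1\}.\tag{3.2}$$

**(ii) $\gamma(2)=k-2$ in case (b).** This is the only other object of dimension $d_w$. It must occur in its own square $0\oplus2\oplus4$, so $k=6$. Since $h_2=1/4$ and $h_4=3/4$, the chiralities are equal. By (A5), the algebra is that of the conformal embedding $SU(2)_6\times SU(2)_6\subset SO(9)_1$. Its sectors have Ising fusion rules:
$$\begin{aligned}1&=(0,0)+(2,4)+(4,2)+(6,6),\\ \psi&=(2,2)+(4,4)+(0,6)+(6,0),\\ \sigma&=(1,3)+(3,1)+(3,5)+(5,3).\end{aligned}\tag{3.3}$$

**(iii) Case (c).** The equality $\delta=d_w$ means $\sin(3\pi/N)=1/2$, that is $k=16$, and then $h_8\equiv h_2$. So every object of dimension $d_w$ has the weight of $w$, and the chiralities are opposite. The algebra is Lagrangian in $\mathcal C_k^+\boxtimes\mathcal C_k^-$, with chiral parts $0\oplus k$. By [5], its partition function is $D_{k/2+2}$ or $E_7$.

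**(iv) Case (a) with $k=3$.** Two Fibonacci factors of opposite weight are joined by the algebra $1\oplus(w\boxtimes w)$. An $SU(2)$ factor of level 3 or 28 supplies one Fibonacci factor, of sign $\epsilon_a$. One of level 8 supplies two, both of sign $-\epsilon_a$.

Draw the $SU(2)$ factors as vertices and the Fibonacci factors as legs. The matching joins legs of opposite sign. Each connected component is a cycle of level-8 vertices, or a chain of level-8 vertices (possibly none) with ends of level 3 or 28. Define
$$f^{(3)}=\begin{pmatrix}\chi_{J^u0}\\ \chi_{J^u2}\end{pmatrix},\qquad f^{(8)}=\begin{pmatrix}\chi_0+\chi_8&\chi_4\\ \chi_4&\chi_2+\chi_6\end{pmatrix},\qquad f^{(28)}=\begin{pmatrix}\chi_0+\chi_{10}+\chi_{18}+\chi_{28}\\ \chi_6+\chi_{12}+\chi_{16}+\chi_{22}\end{pmatrix}.$$
A component $\Gamma$ has one sector for each choice of $u_a\in\mathbf Z_2$ at its level-3 vertices. The character is obtained by contracting indices along the edges:
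$$\Gamma_u=\sum_{e:\,\text{edges}\to\{0,1\}}\ \prod_a f^{(k_a)}_{e|_a},\qquad h=\frac34\sum_{k_a=3}\epsilon_au_a .\tag{3.4}$$
The graphs with one left and one right vertex of equal level give $A_4$ (in the form (3.2)), $D_6$ and $E_8$.

### 3.3 Case of level 4

Extend $\mathcal T$ by all the algebras just found. Only pointed factors, Ising factors and copies of $\mathcal C_4$ remain.

Call two of these copies $a,b$ equivalent if $\hat J_a\cong\hat J_b$, that is, if $J_aJ_b\subset\mathcal A$. Fix an equivalence class $I$. Let $\mathcal M$ be the extension of $\boxtimes_{a\in I}\mathcal C_4^{\epsilon_a}$ by all products of an even number of the $J_a$. In $\mathcal M$ the $J_a$ become a single current $J$, and $J\not\subset\mathcal A$.

Extending $\mathcal M$ by $J$ gives copies of $SU(3)_1$. Their sectors are $x\in\mathbf F_3^I$, with weight $\frac13\sum\epsilon_ax_a^2$. Conversely, $\mathcal M$ is the orbifold of this theory by $x\to-x$. Its simple objects are of two kinds:

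- With all $l_a$ even, there are $1$, $J$, and objects $w_x=w_{-x}$ ($x\ne0$) of dimension 2. They satisfy $w_x\otimes w_x=1\oplus J\oplus w_x$.
- With all $l_a$ odd, there are two objects $\tau_0$ and $\tau_1=J\tau_0$, of dimension $3^{|I|/2}$ and weights $\frac18\sum\epsilon_a$ and $\frac18\sum\epsilon_a+\frac12$.

Let $B_I$ be the even part of $\mathcal A\cap\mathcal M$. On the even part of $\mathcal M$, extension by $J$ is a braided tensor functor sending $w_x$ to $x\oplus(-x)$. It sends $B_I$ to a commutative separable algebra, which is connected because $J\not\subset B_I$. This algebra is an isotropic subgroup $\Lambda\subset\mathbf F_3^I$. Hence
$$B_I=1\oplus\bigoplus_{x\in(\Lambda\setminus0)/\pm}w_x,\qquad\dim B_I=|\Lambda|\le3^{|I|/2}.\tag{3.5}$$

We claim that $\Lambda=\Lambda^\perp$. If $\mathcal A$ contains $\tau_0$ or $\tau_1$, then (A4) gives $|\Lambda|\geq3^{|I|/2}$, and the claim follows.

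Otherwise the extension $\mathcal X=\mathcal M/B_I$ meets $\mathcal A$ trivially. Suppose there is an $x\in\Lambda^\perp\setminus\Lambda$. The module $w=w_x\otimes B_I$ is local. It is simple, because $1\oplus J\oplus w_x$ has only $1$ in common with $B_I$. Also $w\otimes w=1\oplus J\oplus w$.

By the lemma, $\hat J$ or $\hat w$ is induced from another factor, which must be a level-4 factor $b\notin I$. In either case $\hat J$ is induced from that factor, since $J\subset w\otimes w$. Then $\hat J\cong\hat J_b$, which contradicts $b\notin I$. This proves the claim.

Conversely, every self-dual $\Lambda$ gives such an algebra. The objects $1$, $J$ and $w_x$ with $x\in\Lambda$ have integer weight and trivial mutual monodromy. By Deligne's theorem they form the representation category of a group of order $2|\Lambda|$. The functions on its quotient by a subgroup of order two form an algebra of dimension $|\Lambda|$ without $J$, which must be (3.5).

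The category $\mathcal M/B_I$ has dimension 4, and its even and odd parts have dimension 2 each. An odd simple module has a definite weight, so it is a multiple of $\tau_0$ or of $\tau_1$, and its dimension is that multiplicity. The multiplicity is therefore 1.

Put $\xi_0=\chi_0+\chi_4$ and $\xi_{\pm1}=\chi_2$. The four sectors are
$$\begin{aligned}T_{0,t}&=\frac12\Big[\sum_{x\in\Lambda}\prod_a\xi_{x_a}+(-1)^t\prod_a(\chi_0-\chi_4)\Big],&h&=0,\\ T_{1,t}&=\frac12\Big[\prod_a(\chi_1+\chi_3)+(-1)^t\prod_a(\chi_1-\chi_3)\Big],&h&=\frac18\sum_a\epsilon_a+\frac t2 .\end{aligned}\tag{3.6}$$
Self-dual codes exist precisely when $4\mid\sum\epsilon_a$, and the four sectors then form $\mathbf Z_2^2$. For one left and one right factor, (3.6) reduces to (3.2).

### 3.4 Case of Ising factors

After extending by all the $B_I$, we are left with a pointed category and some number $\kappa$ of Ising factors $\{1,\psi_i,\sigma_i\}$. Let $G$ be the group of all simple currents of this product. The currents contained in $\mathcal A$ form an isotropic subgroup $C\subset G$.

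Grade $\mathcal A$ by monodromy with the $\psi_i$. The degree of a sector is the word $\alpha\in\mathbf F_2^\kappa$ that marks the positions of its $\sigma$'s. By (A4), the words that occur form a linear code $D$, and every component $\mathcal A_\alpha$ has dimension $|C|$.

Each $\mathcal A_\alpha$ is thus a local module of dimension one over $C$, that is, a simple current of the extension by $C$. Being simple, it is a multiple of the $C$-orbit of one sector $x_\alpha$. Since $\dim x_\alpha=2^{|\alpha|/2}$, the dimension of $\mathcal A_\alpha$ fixes the multiple. Writing $X_x$ for the character of a sector $x$, we obtain
$$Z=\sum_{\alpha\in D}2^{-|\alpha|/2}\sum_{c\in C}X_{c\cdot x_\alpha}.\tag{3.7}$$

### 3.5 The classification

We call a set of $SU(2)$ factors, together with one of the algebras below, a *cluster*.

| Cluster | Factors | Sectors |
|---|---|---|
| $A$ | one left, one right, of level $k\ge5$ | $\mathbf Z_2^2$, eq. (3.2) |
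| $D$ or $E_7$ | one left, one right; $k\ge12$ with $4\mid k$ for $D$, $k=16$ for $E_7$ | one |
| Fibonacci | levels 3, 8, 28 on a chain or cycle | one $\mathbf Z_2$ per level-3 factor, eq. (3.4) |
| ternary | level 4, with a self-dual code | $\mathbf Z_2^2$, eq. (3.6) |
| abelian | $SU(2)_1$, or $SU(2)_4\subset SU(3)_1$ | $\mathbf Z_2$, or $\mathbf Z_3$ |
| Ising | $SU(2)_2$, or $SU(2)_{10}\subset SO(5)_1$, or $SU(2)_6^2\subset SO(9)_1$ | $1,\psi,\sigma$ |

The preceding subsections prove the direct part of the following theorem. The converse follows from (A1), since all the cluster algebras exist.

**Theorem 1.** *Let $\mathcal A$ be a Lagrangian algebra in (3.1). Then the $SU(2)$ factors can be partitioned into clusters so that $\mathcal A$ contains the product $B$ of the cluster algebras. Let $G$ be the group of simple currents of the extension $\mathcal T/B$.*

1. *If there is no Ising cluster, $\mathcal A$ is the extension of $B$ by an isotropic subgroup $C\subset G$ with $|C|^2=|G|$, and $Z=\sum_{c\in C}X_c$. Every partition into such clusters, with every such subgroup, gives a Lagrangian algebra.*
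2. *In general, $\mathcal A$ is obtained from $B$ by two successive simple current extensions, and $Z$ has the form (3.7). Every such pair of extensions that leaves a single sector gives a Lagrangian algebra.*

We add three comments.

1. Suppose the left and right levels agree and none lies in $\{2,4,6,8,10,16,28\}$. Then there is a level-preserving permutation $\pi$ such that $\bar l_{\pi(i)}\in\{l_i,k_i-l_i\}$ in every state. So every theory is a permuted simple current invariant, as in [14].

2. Gannon's list for $SU(2)\times SU(2)$ has eight sporadic invariants [13]. Theorem 1 gives non-product theories at seven of these pairs of levels. They come from Fibonacci clusters at $(3,8),(3,28),(8,8),(8,28)$, and from Ising clusters at $(6,6),(2,10),(10,10)$.

3. The eighth invariant, at levels $(4,4)$, is $|\xi_0\xi_0|^2+|\xi_0\xi_1+\xi_1\xi_0|^2+4|\xi_1\xi_1|^2$. A theory with this spectrum would consist of four abelian clusters. The elements $c$ and $-c$ of $C\subset\mathbf F_3^4$ contribute equally, so all coefficients other than that of the vacuum would be even. No such theory exists. Thus modular invariance alone is strictly weaker than consistency.

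## 4 Supersymmetric Vacua

### 4.1 Case of several minimal models

Return to the background (2.1), and choose any partition of the $2R$ left and right factors into clusters. Every constituent of a cluster algebra has even labels $l$. The currents (2.2) are built from the $J_i$ and $\mathcal P_L$, so they are local with respect to $B$. They therefore define elements of $G$, and so does $j\bar j$. A Lagrangian algebra containing $B$ contains one of these currents exactly when $C$ contains its image.

The images of $H\times\bar H$ and $j\bar j$ generate an isotropic subgroup of $G$. Extend $B$ by this subgroup. The category $\mathcal T_L\boxtimes\mathcal T_L^{\rm rev}$ has a Lagrangian algebra, namely the diagonal one. By (A6), the extended category has one as well.

The vanishing of $Z_{GSO}$ follows from the usual spectral flow argument (compare [3, 10]). Assign to a left-moving state the vector $v=(\mu,J'/\sqrt{n-1})$. Here $\mu$ is its $SO(d)$ weight, and $J'$ is the $U(1)_R$ charge of the minimal models minus $Qp$.

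The current $\beta_0$ shifts $v$ by $\rho=(\frac12,\dots,\frac12,-\frac12\sqrt{n-1})$, which has $\rho^2=d/8+(n-1)/4=1$. It preserves $L_0-v^2/2$ and reverses the space-time statistics. The GSO condition reads $v\cdot\rho\in\mathbf Z+\frac12$. Each orbit therefore contributes a multiple of $\sum_{r\in\mathbf Z}(-1)^rq^{(r+1/2)^2/2}=0$.

**Theorem 2.** *For $d=6,4,2$ and any levels allowed by (2.1), the supersymmetric vacua are exactly the theories of Theorem 1 for which $C$ contains the image of $H\times\bar H$. Every partition into clusters occurs in a vacuum that admits the Liouville potential. In all vacua $Z_{GSO}=0$.*

Here are two examples with $d=2$.

1. Take $R=3$ and $N_i=10$, so that $Q^2=3/5$. Let $f_i$ be the matrix $f^{(8)}$ of the $i$-th factor. The hexagon
$$\Gamma=\mathrm{tr}\,\big(f_1\bar f_1f_2\bar f_2f_3\bar f_3\big)$$
is a cluster with one sector. Like the product of three $D_6$ invariants, it contains all the $J_i$ and $\bar J_i$, so it can replace that product in any vacuum. It contains a state with $l_2=\bar l_1=4$ and a state with $l_2=\bar l_2=4$, the other labels being zero.

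2. Take $R=4$ and $N_i=6$, so that $Q^2=1/3$. Let the four left factors form a ternary cluster with the self-dual code of length four, and likewise the four right factors. The resulting vacua contain a state with $l=(2,2,2,0)$ and $\bar l=0$.

At levels 4 and 8, a product of $A$-$D$-$E$ invariants, modified by simple currents and a permutation $\pi$, has $\bar l_{\pi(i)}\in\{l_i,k_i-l_i\}$ in every state. Both examples violate this for every $\pi$. They therefore lie outside the construction of [8] and all its simple current modifications.

### 4.2 Case of one minimal model

Let $R=1$, and let $L_{l\bar l}$ denote an $A$-$D$-$E$ invariant with Coxeter number $N$.

For $d=6$ the blocks transform as $SU(2)_k$ characters [1, 4], so the vacua are given by the $L_{l\bar l}$. The current $j$ is the block $l=k$, and $L_{kk}=1$ in all cases.

For $d=4$ put $K=N+2$, and for $d=2$ put $K=N+1$. Appendix B shows that the vacua are the Lagrangian algebras for labels $(l,r;\bar l,\bar r)$, where $r\in\mathbf Z_{2K}$ has weight $-r^2/4K$, subject to one condition. With $\iota=(J,K)$, the algebra must contain $\iota$ and $\bar\iota$ if $d=4$, and $\iota\bar\iota$ if $d=2$. The blocks with $l+r$ even are the functions $F_{l,r}$ of [4], up to normalization.

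The isotropic subgroups of order $2K$ in the group of pairs $(r,\bar r)$ are [6]
$$M_a=\{(ax+by,\ ax-by)\},\qquad ab=K .$$
Each contains $(K,K)$ and has $r\equiv\bar r \pmod 2$. Theorem 1 leaves two possibilities for the two $SU(2)$ factors.

**(I) There are four sectors $(s,t)$, with the weights (3.2).** This covers the $A$ clusters and their analogues for $k=1,3,4$. It also covers two Ising clusters, which occur for $k=2$ and for $E_6$. In that case integrality of (3.7) makes $|\alpha|$ even, so $\psi\bar\psi\subset\mathcal A$ by (A1). Extension by $\psi\bar\psi$ gives the four sectors, and $(1,0)$ and $(1,1)$ then have the same character $|\chi_\sigma|^2$.

In all these cases $\bar J=(0,1)$ and $J\bar J=(k,0)$, with $k$ taken modulo 2. We write the elements of $C$ as $(s,t;r,\bar r)$.

**(II) $Z=L\otimes M_a$, with $L$ of type $D_{\rm even}$, $E_7$ or $E_8$.** This covers the clusters with one sector. It also covers two copies of $SU(3)_1$, where $C$ splits because $2K$ is prime to 3.

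**The case $d=2$.** In (I), $C$ contains $(k,0;K,K)$.

If $k$ is even, then $K$ is odd. After extension by $(K,K)$, the group of pairs $(r,\bar r)$ has odd order. So $C$ is the product of some $M_a$ with an isotropic subgroup of order two in $\mathbf Z_2^2$. The latter gives the $A$ or the $D$ invariant, or $E_6$.

If $k$ is odd, then $K$ is even, and orthogonality to $(1,0;K,K)$ gives $t\equiv r-\bar r \pmod 2$. For $t=1$, isotropy would require $K$ to divide the odd number $r^2-\bar r^2$. Hence $t=0$ on $C$. Then $(1,0;0,0)\in C^\perp=C$, and $C$ splits again.

So $Z=L\otimes M_a$ in all cases, and different pairs $(L,a)$ give different multiplicities. The Liouville potential requires $(1,1)\in M_a$, that is $a=1$.

**The case $d=4$.** In (I), $C$ contains $\bar\iota=(0,1;0,K)$. The subgroup with $t=0$ therefore has index two, and order $2K$. Orthogonality to $\bar\iota$ gives $s\equiv\bar r$ on this subgroup, so it projects isomorphically onto some $M_a$. Conversely, every $M_a$ arises in this way. We obtain
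$$Z_{GSO}=\frac12\sum_{(r,\bar r)\in M_a}\ \sum_{l,\bar l}L_{l\bar l}\,F_{l,r}\overline{F_{\bar l,\bar r}},\qquad L=A_{N-1}\ \text{or}\ E_6,\tag{4.1}$$
where only terms with $l+r$ even appear.

Except for two Ising clusters, the terms with $l=\bar l\in\{0,1\}$ determine $M_a$. For two Ising clusters $K$ is 6 or 14. For odd $a$, the groups $M_a$ and $M_{2a}$ then differ by $\bar r\to\bar r+Kr$, which does not change (4.1). This leaves two solutions in each of these cases.

In (II), $M_a$ must contain $(K,0)$, so $a$ and $b$ are both even. For $D_{\rm even}$ the result is already contained in (4.1). For $E_7$ we have $K=20$ and two solutions. For $E_8$ we have $K=32$ and four solutions.

The Liouville potential requires $(2,2)\in M_a$, that is $a\in\{1,2\}$. For $a=2$ we have $\bar r=r+Ky$ and $r=2x+Ky/2$. Using $F_{l,r+K}=F_{k-l,r}$, this turns the $A$ invariant in (4.1) into the $D$ invariant. Every solution with $a\le2$, in (I) or (II), thus takes the form $\frac12\sum L_{l\bar l}F_{l,r}\overline{F_{\bar l,r}}$, and each $L$ occurs.

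**Theorem 3.** *For $R=1$ and $N\ge3$, every supersymmetric vacuum has the factorized form found in [4], up to normalization. Let $\nu_N$ be the number of $A$-$D$-$E$ diagrams with Coxeter number $N$, and let $\sigma_0$ count divisors. The number of distinct spectra is*
$$\nu_N\quad(d=6),\qquad \nu_N\,\sigma_0(N+1)\quad(d=2),\qquad\sigma_0(N+2)+e_N\quad(d=4),$$
*where $e_4=-2$, $e_{12}=e_{18}=2$, $e_{30}=4$, and $e_N=0$ otherwise. In each dimension, exactly one spectrum for each diagram admits the Liouville potential.*

## 5 Conclusions

We have determined the consistent partition functions of the non-critical superstring with any number of minimal models. For one minimal model, the $A$-$D$-$E$ pattern of [4] is complete once the Liouville potential is required. For several, it must be supplemented by Fibonacci, ternary and Ising clusters, which can couple many factors at once.

Theorem 1 makes no use of the Liouville field, so it also classifies compact Gepner models, including asymmetric ones.

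The result has three limitations. It concerns conformal theories, and does not list the modular invariant matrices that belong to no theory. When Ising clusters are present, the admissible data in (3.7) are specified through the second simple current extension, and we have not reduced this to conditions on the code $D$ alone. Finally, as in [4, 8], the discrete states localized at the tip of the throat are not included. It would be interesting to compute them for the new vacua, and to learn whether these vacua have a geometric description.

## Appendix A Notations and Conventions

The categories of sectors are unitary modular categories, and weights are taken modulo 1. A pointed category is a finite abelian group with a non-degenerate quadratic form $h$. A subgroup is *isotropic* if $h$ vanishes on it.

An *algebra* $A$ in $\mathcal T$ means a commutative separable algebra containing the unit object once. Its constituents have integer weight. It is *Lagrangian* if $(\dim A)^2=\dim\mathcal T$. For a fusion subcategory $\mathcal X$, the part $A\cap\mathcal X$ of $A$ lying in $\mathcal X$ is again an algebra [16, Cor. 3.3].

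**(A1) Extensions** [21, 22]. The $A$-modules form a fusion category. The map $x\mapsto x\otimes A$ is a dimension-preserving tensor functor, with
$$\mathrm{Hom}_A(x\otimes A,y\otimes A)=\mathrm{Hom}(x,y\otimes A).$$
The module $x\otimes A$ is local exactly when $x$ has trivial monodromy with $A$. The local modules form a modular category $\mathcal T/A$ of dimension $\dim\mathcal T/(\dim A)^2$, which we call the extension by $A$. Decomposing local modules in $\mathcal T$ preserves weights and intertwines the $S$-matrices.

Algebras containing $A$ correspond to algebras in $\mathcal T/A$, and Lagrangian ones correspond to Lagrangian ones. Algebras made of simple currents correspond to isotropic subgroups. A Lagrangian algebra has only one simple local module, so it contains every simple current that has trivial monodromy with it.

**(A2) Two factors** [16, Thm. 3.6]. Let $A$ be an algebra in $\mathcal X\boxtimes\mathcal Y$, and put $A_1=A\cap\mathcal X$ and $A_2=A\cap\mathcal Y$. There are fusion subcategories $\mathcal X_1\subset\mathcal X/A_1$ and $\mathcal Y_1\subset\mathcal Y/A_2$, and a braiding-reversing equivalence $\gamma:\mathcal X_1\to\mathcal Y_1$, such that
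$$A=\bigoplus_{x\in\mathcal X_1}x^*\boxtimes\gamma(x).$$
All such data define an algebra. Its dimension is $\dim A_1\dim A_2\dim\mathcal X_1$, so $\mathcal X_1=\mathcal X/A_1$ if $A$ is Lagrangian.

**(A3) One $SU(2)$ factor** [21, 22]. In $\mathcal C_k$ we have $d_l=\sin((l+1)\pi/N)/\sin(\pi/N)$ and $h_l=l(l+2)/4N$. The non-trivial algebras are the following.

- For $4\mid k$ there is $0\oplus k$. The extension $\mathcal D_k$ has simple objects $l=0,2,\dots,k/2-2$ and two halves of $l=k/2$. Here $\mathcal D_4$ is $SU(3)_1$, and $\mathcal D_8$ is a product of two Fibonacci categories of weight $-2/5$.
- For $k=10$ there is $0\oplus6$. The extension is $SO(5)_1$, with $\psi=4\oplus10$ and $\sigma=3\oplus7$.
- For $k=28$ there is $0\oplus10\oplus18\oplus28$. The extension is $(G_2)_1$, the Fibonacci category of weight $2/5$, which is also $\mathcal C_3^{\rm ev}$.

All invariants of [5] are realized by Lagrangian algebras [23].

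**(A4) Gradings.** *Grade an algebra $A=\bigoplus A_\xi$ by its monodromy characters $\xi$ with respect to a group of simple currents. Then the $\xi$ that occur form a group, and all non-zero $A_\xi$ have the same dimension.*

To see this, apply $S$ to the class of $A$. By (A1) the result is a combination of local modules. Its coefficient at a current $g$ is proportional to $\sum_\xi\xi(g)\dim A_\xi$. The only simple module containing $g$ is $g\otimes A$. So the sum vanishes unless $g\otimes A$ is local, in which case it equals $\dim A$. Fourier inversion gives the statement.

**(A5) Rigidity.** *For $k\ge3$, a tensor autoequivalence of $\mathcal C_k^{\rm ev}$ that fixes $w=2$ is isomorphic to the identity.*

The morphisms between powers of $w$ are generated by the self-duality of $w$ and one trivalent vertex [24]. Rescale the identification of $w$ with its image so that the self-duality is preserved. The vertex is then multiplied by a scalar. This scalar squares to 1, because the theta graph is non-zero. Changing the sign of the identification removes the remaining sign.

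**(A6) Witt classes** [22, §5]. A modular category has a Lagrangian algebra exactly when its Witt class is trivial, and $\mathcal T/A$ has the same Witt class as $\mathcal T$.

## Appendix B Conformal Blocks for One Minimal Model

Let $R=1$. Extension by $\beta_1$ combines $\lambda$ and $s_1$ into a class $\lambda'$ of $SO(d+10)$. Extension by $\beta_0$ allows us to set $m_1=0$. What remains of $\mathcal P_L$ is the group of pairs $(\lambda',p)$ with $\mathsf s\cdot\lambda'+Qp/2\in\mathbf Z$, taken modulo $(2N\mathsf s,NQ)$.

**The case $d=4$.** Here $Q^2=K/N$ and $\mathsf s\cdot\mathsf s=7/4$. Put $r=2Qp$. The condition gives $r\in\mathbf Z_{2K}$ and $\lambda'=r\mathsf s$, with weight
$$\frac{7r^2}8+\frac{r^2}{8Q^2}\equiv-\frac{r^2}{4K}.$$
The current $\iota_1$ becomes $\iota=(J,K)$, and $j$ has $r=2$.

**The case $d=2$.** Here $Q^2=2K/N$, $\mathsf s\cdot\mathsf s=3/2$ and $\mathsf s\cdot\mathsf c\in\mathbf Z$. Put $r=Qp$. Then $r\in\mathbf Z_{2K}$ and $\lambda'=r\mathsf s+u\mathsf c$ with $u\in\{0,1\}$. The weight is $-r^2/4K+3u/4$. In the labels $(l,r,u)$, the current $\iota_1$ is $(k,K,1)$ and $j$ is $(0,1,1)$.

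Using $\iota_1$ to set $u=0$, the blocks are the pairs $(l,r)$ with $l+r$ even. The category of all pairs $(l,r)$ is the product of this category of blocks with the two-element modular category generated by $\iota=(J,K)$, whose weight is $1/4$. Vacua therefore correspond to Lagrangian algebras on all pairs that contain $\iota\bar\iota$. The condition $j\bar j\subset\mathcal A$ becomes the presence of the sector $l=\bar l=0$, $r=\bar r=1$.

The momenta in the functions $F_{l,r}$ of [4] are $p=Qm/2+r/2Q$ for $d=4$, and $p=Qm/2+r/Q$ for $d=2$. So our label $r$ agrees with theirs.
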